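\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PPL}{\operatorname{PPL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title{Incompatible knots in surface singularity links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an integral homology sphere singularity link other than
$M(2,3,5)$, $M(2,3,7)$, $M(2,3,11)$. We find two algebraic knots in
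$M$ which are never both cut out by functions on the same normal
surface germ, in any mutual position. This proves a conjecture of
Neumann and Pichon and strengthens a theorem of N\'emethi, Neumann and
Pichon. We also extend that theorem to all non-rational singularity
links, and show that principality of knots is independent of the
analytic structure only for rational and minimally elliptic links.
\end{abstract}
\maketitle

\section{Principal knots and analytic structures}

Throughout, $M$ is the oriented link of a normal complex surface
singularity, $\Gamma$ is its minimal good resolution graph, and
homeomorphisms preserve orientation. An \emph{analytic structure} is a
normal surface germ $(X,0)$ whose link $L_X$ is homeomorphic to $M$.
Being rational or minimally elliptic depends only on $M$
(\cite{Artin}, \cite{Laufer}), so we apply these words to $M$ as well.
We abbreviate integral and rational homology sphere to $\ZZ$HS and
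$\QQ$HS.

A link in $M$ is \emph{algebraic} if it is the link of a curve germ on
some analytic structure. All our knots carry multiplicity one. A knot
$K$ is \emph{principal analytic for $X$} if $(M,K)$ is homeomorphic to
the link $(L_X,L_f)$ of a holomorphic germ $f\colon(X,0)\to(\CC,0)$,
and \emph{potentially principal} if this happens for some $X$. By
\cite[Theorem 2.1]{NP}, the potentially principal knots are exactly the
null-homologous algebraic knots.

Following \cite{NNP}, we write $L=K_1\amalg\dots\amalg K_n$ for an
algebraic link whose components have different colours. This
\emph{coloured link} belongs to $\PPL(M)$ if one analytic structure $X$
carries germs $f_1,\dots,f_n$ with $(M,L)\cong(L_X,L_{f_1\cdots f_n})$
and $(M,K_i)\cong(L_X,L_{f_i})$ for each $i$.

On a rational singularity every curve with null-homologous link is
principal (\cite{Artin}). On a minimally elliptic singularity every
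potentially principal knot is principal analytic (\cite[Chapter
4]{Reid}; the argument is recalled in Section \ref{sec:sharp}). Neumann
and Pichon suggested in \cite[Section 3]{NP} that in most, and perhaps
all, other cases the principal knots vary with the analytic structure.
For a $\ZZ$HS, the rational and minimally elliptic cases are
$M(2,3,5)$, $M(2,3,7)$ and $M(2,3,11)$. Their Conjecture 3.1 says that
for any other $\ZZ$HS, \emph{every} analytic structure fails to realize
some algebraic knot by a function. For $M(2,3,13)$ they proved this by
finding two knots which exclude each other.

N\'emethi, Neumann and Pichon \cite{NNP} then proved, using the
End-Curve Theorem, that each $\ZZ$HS link other than these three
contains a coloured link outside $\PPL(M)$ whose components are
pairwise non-homeomorphic knots. Their coloured link includes a knot
for every leaf of the splice diagram, so its size grows with $M$.
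Moreover, a coloured link prescribes the mutual position of its
components, and excluding it does not exclude realizing the same knots
in another position.

We show that two knots suffice, and that their mutual position need not
be prescribed. To include $\QQ$HS links we must keep track of the
symmetries of $\Gamma$.

\begin{definition}
A \emph{marked structure} is an analytic structure $X$ together with an
isomorphism from $\Gamma$ to the minimal good resolution graph of $X$.
Let $K$ be an algebraic knot, given by its minimal good embedded
resolution graph, which is a blow-up of $\Gamma$ with one arrow. We
call $K$ \emph{principal for the marked structure} if this graph is
isomorphic to that of a germ $f\colon(X,0)\to(\CC,0)$ by an isomorphism
inducing the marking.
\end{definition}

A knot is principal analytic for $X$ if and only if it is principal for
some marking of $X$ (see Lemma \ref{le:graph}). Here is the main
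result.

\begin{theorem}\label{main}
Let $M$ be a $\QQ$HS singularity link which is neither rational nor
minimally elliptic.
\begin{enumerate}
\item There are two potentially principal knots $K_1,K_2\subset M$
which are not both principal for any marked structure.
\item If $M$ is a $\ZZ$HS, they can be chosen so that they are not both
principal analytic for any analytic structure.
\end{enumerate}
\end{theorem}

Part (2) proves Conjecture 3.1 of \cite{NP}. Its two knots cannot be
homeomorphic, since each is potentially principal, so it also gives the
theorem of \cite{NNP} with the least possible number of components. The
next two theorems need no hypothesis on homology.

\begin{theorem}\label{coloured}
A singularity link $M$ contains an algebraic coloured link
$K_1\amalg\dots\amalg K_n\notin\PPL(M)$ made of pairwise
non-homeomorphic potentially principal knots if and only if $M$ is not
rational. In that case one can take
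$$n=k^{b_1(M)}+1,$$
where $k\ge2$ is any integer annihilating the torsion of $H_1(M;\ZZ)$.
In particular one can take $n=2$ in every non-rational $\QQ$HS link.
\end{theorem}

\begin{theorem}\label{sensitive}
A singularity link $M$ contains a knot which is principal analytic for
one analytic structure and not for another if and only if $M$ is
neither rational nor minimally elliptic.
\end{theorem}

Theorem \ref{coloured} applies even to $M(2,3,7)$ and $M(2,3,11)$,
which shows that the statement about coloured links is really weaker
than Theorem \ref{main}. In Section \ref{sec:sharp} we show that part
(1) of Theorem \ref{main} fails for general links, that part (2) fails
for general $\QQ$HS links, and that the value of $n$ in Theorem
\ref{coloured} is optimal for simple elliptic links of degree $k$.

The proofs use a smallest cycle of positive arithmetic genus. Such
cycles come from Laufer \cite{Laufer} and Reid \cite{Reid}, and the
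relation between their smooth points and their Picard groups is
classical (\cite{Reid}, \cite{CFHR}). Reid uses this relation to produce
functions; we use it inside a larger exceptional divisor to obstruct
them. For $\QQ$HS links, Abel maps of exceptional cycles have been
studied systematically by Nagy and N\'emethi \cite{NN1}, who determined
the analytic semigroup of a generic structure \cite{NN2} and analysed
the end-curve condition for elliptic germs \cite{NN3}. The curves
$y=tx^{m-1}$ used in Subsection \ref{ss:sensitive} also serve to vary a
line bundle in their work.

\section{An obstruction carried by one cycle}

\subsection{Curves and graphs}
Let $Y\to X$ be a resolution, regarded as a germ along its exceptional
set $E=\bigcup E_v$. It is \emph{good} if $E$ has simple normal
crossings, and \emph{simple} if in addition two components meet at most
once. A \emph{cycle} is an integral divisor $Z$ with support
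$|Z|\subset E$. A \emph{branch} at a vertex $v$ of a tree is a
connected component of the graph obtained by deleting $v$.

We use one letter for a curve on $X$ and for its strict transform. The
link of an irreducible curve $C$ is null-homologous if and only if there
is a cycle $Z_C$ with $(Z_C+C)\cdot E_v=0$ for all $v$. All
coefficients of $Z_C$ are then positive, and $C$ is principal if and
only if $\cO_Y(Z_C+C)$ is trivial.

We say that $C$, or its knot, \emph{sits at $v$} if $C$ meets $E_v$ at
a smooth point of $E$. The homology class of the knot is then
$C\cdot E_v$ times that of a circle fibre over $E_v$, which is torsion.
So potentially principal knots sit at every vertex of every good
resolution graph.

The following form of Neumann's theorem is well known.

\begin{lemma}\label{le:graph}
Let $C\subset X$ and $C'\subset X'$ be reduced curves on singular
normal surface germs. If the two pairs have homeomorphic links, their
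minimal good embedded resolution graphs are isomorphic.
\end{lemma}

\begin{proof}
For empty curves this is \cite[Theorem 2]{Neumann}. In general, replace
the $i$-th arrow of the first graph by a vertex of genus $0$ and weight
$-N_i$. This performs an integral Dehn surgery on the link. The
homeomorphism carries it to the surgery given by weights $-N_i+c_i$ on
the second graph, with $c_i$ independent of the $N_i$. For large $N_i$
both new graphs are minimal good resolution graphs, so they are
isomorphic. If the $N_i$ are also far apart, the isomorphism matches
the new vertices.
\end{proof}

By performing corresponding blow-ups and blow-downs, we obtain from each
good resolution of $X$ a good resolution of $X'$ with the same graph.
On it the components of $C'$ have the same incidences, and the same
intersection numbers with exceptional curves, as those of $C$.

If $\Gamma'$ is obtained from $\Gamma$ by successive blow-ups of edges,
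a marked structure has a well-defined resolution with graph $\Gamma'$.
If a knot sits at a vertex $v$ of $\Gamma'$ and is principal for the
marked structure, then a principal curve sits at $v$ on this
resolution.

\subsection{Critical cycles}
For a cycle $Z$ put $\chi(Z)=-Z\cdot(Z+K_Y)/2$. Thus
$\chi(Z)=\chi(\cO_Z)$ if $Z>0$, and
$$\chi(A+B)=\chi(A)+\chi(B)-A\cdot B .$$
A cycle $Z>0$ is \emph{$r$-connected} if $A\cdot B\ge r$ whenever
$Z=A+B$ with $A,B>0$. We write $\Pic^0$ for the group of line bundles
of degree zero on each exceptional component. We use two standard
facts.
\begin{itemize}
\item[(a)] If a nonzero section of a line bundle $\cL$ on $Z>0$
vanishes identically on some component, then $Z=A+B$ with $A,B>0$ and
$A\cdot B\le\deg\cL|_A$. In particular $H^0(\cO_Z)=\CC$ if $Z$ is
$1$-connected (\cite[II.12]{BHPV}).
\item[(b)] Let $Y$ be good and let $Z_K$ be the rational cycle
numerically equivalent to $-K_Y$. Then $H^1(\cO_Y(K_Y))=0$ and
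$H^1(\cO_Y(-\lfloor Z_K\rfloor))=0$ (the local vanishing theorem; see
\cite{Sakai}).
\end{itemize}

Call a cycle $D>0$ \emph{critical} if $\chi(D)\le0$ and $\chi(Z)\ge1$
for all $0<Z<D$. This is a condition on the graph. By Artin's criterion
\cite{Artin}, critical cycles exist if and only if $X$ is not rational.
The formula for $\chi(A+B)$ shows that they are $2$-connected. Those
with $\chi(D)=0$ are Laufer's minimally elliptic cycles. The next three
lemmas are variants of facts in \cite{Laufer} and \cite{Reid}; we prove
them because we need them on non-minimal resolutions.

\begin{lemma}\label{le:critical}
Let $D$ be a critical cycle on a simple resolution. Either $D$ is one
reduced curve of positive genus, or all its components are rational. In
the second case $\chi(D)=0$, and every component $E_v$ of $D$ satisfies
$$(D-E_v)\cdot E_v=2,\qquad H^0(\cO_{D-E_v})=\CC .$$
\end{lemma}

\begin{proof}
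A component of positive genus has $\chi\le0$, so it equals $D$. Assume
that all components are rational, and let $Z_1$ be one of them. As long
as $Z_i<D$, choose a component $E_{v_i}$ of $D-Z_i$ maximizing
$\mu_i=Z_i\cdot E_{v_i}$ and put $Z_{i+1}=Z_i+E_{v_i}$. Connectedness
gives $\mu_i\ge1$, and simplicity gives $\mu_1\le1$ and
$\mu_{i+1}\le\mu_i+1$. Since $\chi(Z_1)=1$ and
$\chi(Z_{i+1})=\chi(Z_i)+1-\mu_i$, all the $\mu_i$ but the last are
$1$. The last is therefore at most $2$, and $\chi(D)=0$.

For each component of $D$ we have
$(K_Y+D)\cdot E_v=(D-E_v)\cdot E_v-2\ge0$. As $(K_Y+D)\cdot D=0$, all
these numbers vanish. Finally, if $D-E_v=A+B$ with $A,B>0$, then
$$2A\cdot B=A\cdot(D-A)+B\cdot(D-B)-(D-E_v)\cdot E_v\ge2 .$$
So $D-E_v$ is $1$-connected and (a) applies.
\end{proof}

\begin{lemma}\label{le:full}
If a simple resolution of $X$ has a critical cycle $D$ with $|D|=E$,
then $X$ is minimally elliptic or $E$ is one curve of genus at least
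$2$.
\end{lemma}

\begin{proof}
Exclude the last case. Then $\chi(D)=0$ and $D=Z_K$ by Lemma
\ref{le:critical} and adjunction. By (a) and (b),
$p_g(X)=h^1(\cO_D)=1$. Dually, $\cO_D(K_Y+D)$ has a nonzero section.
This bundle has degree zero on each component, so by (a) the section
vanishes nowhere. By (b) it lifts to $Y$, where it trivializes
$\cO_Y(K_Y+D)$. Thus $X$ is Gorenstein with $p_g=1$, which is
equivalent to being minimally elliptic (\cite[Theorem 3.10]{Laufer}).
\end{proof}

\begin{lemma}\label{le:blowup}
Let $D$ be critical with $\chi(D)=0$, and let $\sigma$ be the blow-up of
a point where $D$ has multiplicity at least $2$, with exceptional curve
$F$. Then $D'=\sigma^*D-F$ is critical and $\chi(D')=0$.
\end{lemma}

\begin{proof}
We have $\chi(\sigma^*Z-jF)=\chi(Z)+j(j-1)/2$, so $\chi(D')=0$. Suppose
that $0<\sigma^*Z-jF\le D'$ and that this cycle has $\chi\le0$. Then
$0\le Z\le D$, so $\chi(Z)\ge0$. Hence $Z\in\{0,D\}$ and $j\in\{0,1\}$,
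and the inequalities leave only $Z=D$, $j=1$.
\end{proof}

Suppose that $E_u$ has coefficient $m\ge1$ in a critical cycle $D$ on a
simple resolution. Let $T$ be a smooth curve germ crossing $E_u$
transversally at a smooth point of $|D|$. Blow up $m-1$ times, always
at the point where the strict transform of $T$ meets the current
critical cycle. The new curves receive the coefficients $m-1,\dots,1$.
At the end $T$ meets the critical cycle at a smooth point, on a
component $E_v$ of coefficient $1$. We call this \emph{reducing $D$
along $T$}, and keep the name $D$. If $m=1$ nothing is done and $v=u$.

\subsection{The obstruction}

\begin{proposition}\label{key}
Let $D$ be a critical cycle on a simple resolution, let $E_v$ have
coefficient $1$ in $D$, and let $p_1,\dots,p_n\in E_v$ be distinct
smooth points of $D$. Suppose that $f_1,\dots,f_n$ are meromorphic
functions near $|D|$ with
$$\dv f_i=Z+R_i .$$
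Here $Z$ is a divisor independent of $i$, and $R_i$ meets $|D|$ only at
$p_i$, with $R_i\cdot E_v=k>0$ independent of $i$. Then
$n\le k^{b_1(M)}$.
\end{proposition}

\begin{proof}
Each bundle $\cO_D(kp_i)=\cO_D(R_i)$ is isomorphic to $\cO_D(-Z)$. So
the classes $\cO_D(p_i-p_1)\in\Pic^0(D)$ are killed by $k$. By the
exponential sequence, $\Pic^0(D)$ is the quotient of the vector space
$H^1(\cO_D)$ by the image of $H^1(|D|;\ZZ)$. Since
$b_1(|D|)\le b_1(E)=b_1(M)$, at most $k^{b_1(M)}$ of its elements are
killed by $k$.

It remains to see that our $n$ classes are distinct. Otherwise there is
a meromorphic function $h$ on $D$ with divisor $p_i-p_j$, $i\ne j$. It
restricts to an isomorphism $E_v\to\mathbb P^1$, so we are in the second
case of Lemma \ref{le:critical}. On $A=D-E_v$ the function $h$ is
regular, hence equal to a constant $c$. Then $(h-c)|_{E_v}$ vanishes on
the scheme $A\cap E_v$, which has length $2$. This is impossible for a
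function of degree one.
\end{proof}

\begin{corollary}\label{tree}
Let $M$ be a $\QQ$HS, and let $E_v$ have coefficient $1$ in a critical
cycle $D$ on a good resolution. Let $W$ be a branch at $v$ containing
no component of $D$. If $C_1$ sits at $v$ and $C_2$ sits at a vertex of
$W$, then $C_1$ and $C_2$ are not both principal.
\end{corollary}

\begin{proof}
The graph is a tree, so the resolution is simple. Suppose that
$\dv f_i=Z_{C_i}+C_i$. Choose $a_1,a_2>0$ so that
$\Delta=a_2Z_{C_2}-a_1Z_{C_1}$ has coefficient zero at $v$. The part of
$\Delta$ on a branch $B\ne W$ at $v$ is orthogonal to all curves of
$B$, so it vanishes by negative definiteness. Let $w\in W$ be the
neighbour of $v$, let $k$ be its coefficient in $\Delta$, and put
$Z=a_1Z_{C_1}$. Near $|D|$ we have
$$\dv f_1^{a_1}=Z+a_1C_1,\qquad \dv f_2^{a_2}=Z+kE_w .$$
Intersecting with $E_v$ gives $k=a_1C_1\cdot E_v>0$. The curves $C_1$
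and $E_w$ meet $E_v$ at distinct smooth points of $D$. This contradicts
Proposition \ref{key}, as $b_1(M)=0$.
\end{proof}

\begin{example}\label{ex:345}
Let a rational $(-1)$-curve $E_0$ meet three disjoint rational curves
$E_1,E_2,E_3$, each once. Since
$$\chi\Big(cE_0+\sum_{i\in I}E_i\Big)=\frac{c(c+1)}2+(1-c)|I|,
\qquad I\subset\{1,2,3\},$$
the cycle $D=2E_0+E_1+E_2+E_3$ is critical. In the graph of $M(3,4,5)$
the weights of $E_1,E_2,E_3$ are $-3,-4,-3$, and one more curve $E_4$,
of weight $-2$, meets $E_3$. The circle fibre over $E_4$ is the singular
fibre of order $5$, and the one over $E_3$ is its $(2,5)$-cable. The
graph has no symmetry, so by Corollary \ref{tree} no analytic structure
makes both knots principal analytic. They are two of the four
components of the coloured link used for this manifold in \cite{NNP}.
\end{example}

\section{Proofs of the theorems}

Let $\widehat\Gamma$ be obtained by blowing up each edge of $\Gamma$
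once. It is the graph of a simple resolution. The finite group
$G=\Aut\Gamma$ acts on it and never exchanges the two ends of an edge.

\subsection{Proof of Theorem \ref{main} for marked structures}
\label{ss:marked}
Choose a critical cycle $D$ on $\Gamma$. By Lemma \ref{le:full} its
support is not all of $E$, so there is an edge $uw$ with
$E_u\subset|D|$ and $E_w\not\subset|D|$. Reduce $D$ along $E_w$. This
involves only blow-ups of edges, and gives a neighbour $v$ of $w$ with
coefficient $1$ in $D$. Since $|D|$ is connected, the branch at $v$
containing $w$ contains no component of $D$.

Take potentially principal knots $K_1$ and $K_2$ sitting at $v$ and
$w$. If both were principal for one marked structure, its resolution
would carry principal curves sitting at $v$ and $w$. Corollary
\ref{tree} excludes this, which proves part (1).

\subsection{Proof of Theorem \ref{main} for integral homology spheres}
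If $G$ is trivial, each analytic structure has just one marking and we
are done. Assume $G\ne1$. The centre of the tree $\widehat\Gamma$ is a
vertex fixed by $G$. As not all vertices are fixed, there is a fixed
vertex $o$ with a neighbour that is not fixed. Hence there are two
distinct isomorphic branches $B$ and $B'$ at $o$.

It suffices to find a configuration as in Corollary \ref{tree}, on a
graph obtained from $\widehat\Gamma$ by blow-ups of edges, in which one
of the two knots sits at $o$. Indeed, suppose that both knots are
principal analytic for $X$, perhaps for different markings. All markings
assign the same exceptional curve to $o$, and a curve sitting at $o$
still does so after blow-ups of edges. Using the marking that belongs
to the other knot, we get two principal curves contradicting Corollary
\ref{tree}.

\smallskip\noindent{\bf Case 1: $B$ is not rational.}
Choose a critical cycle $D$ supported in $B$. Let $uw$ be the first edge
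of the path from $|D|$ to $o$, and reduce $D$ along $E_w$. The branch at
the resulting vertex $v$ which contains $w$ also contains $o$, and it
contains no component of $D$. We take $K_1$ at $v$ and $K_2$ at $o$.

\smallskip\noindent{\bf Case 2: $B$ is rational.}
This includes the possibility that $B$ contracts to a smooth point.
Expand the determinant of the intersection matrix of $\widehat\Gamma$
along the row and column of $o$. Every term is divisible by $\det B$ or
by $\det B'=\det B$. As $M$ is a $\ZZ$HS, $\det B=\pm1$. So $B$
contracts to a rational germ $S$ on which every curve is principal.

Let $Z_B$ be the fundamental cycle of $B$. By \cite{Artin},
$\chi(Z_B)=1$ and the maximal ideal of $S$ generates $\cO(-Z_B)$. We
claim that $Z_B\cdot E_o\ge2$. Otherwise some function on $S$ vanishes
to order one on $E_o$, so the image of $E_o$ in $S$ is smooth. This
image is also principal, so $S$ is smooth. Contracting $B$ then gives a
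good resolution. But $B$ contains a vertex of $\Gamma$, and every good
resolution dominates the minimal good one. This contradiction proves the
claim.

Thus $\chi(Z_B+E_o)=2-Z_B\cdot E_o\le0$, and there is a critical cycle
$D\le Z_B+E_o$. It is not supported in the rational branch $B$, so its
coefficient at $o$ is $1$. We take $v=o$ and $W=B'$, with $K_1$ at $o$
and $K_2$ at any vertex of $B'$. This finishes the proof of Theorem
\ref{main}.\qed

\subsection{Proof of Theorem \ref{coloured}}
If $M$ is rational, every curve with null-homologous link is principal,
so no such coloured link exists.

Let $M$ be non-rational and put $n=k^{b_1(M)}+1$. Take any analytic
structure and a critical cycle $D$ on a simple resolution. After
reducing $D$ along a transversal curve germ, we have a simple resolution
$Y$ on which some $E_v$ has coefficient $1$ in $D$. Choose distinct
smooth points $p_1,\dots,p_n$ of $E$ on $E_v$. In coordinates at $p_i$
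with $E_v=\{x=0\}$, let
$$C_i=\{y^k=x^{s_i}\},\qquad s_i>k,\quad \gcd(s_i,k)=1 .$$
Then $C_i\cdot E_v=k$, so the link $K_i$ of $C_i$ is a potentially
principal knot.

Every embedded resolution of $C_i$ must blow up its
$\lfloor s_i/k\rfloor$ infinitely near points of multiplicity $k\ge2$.
So the number of vertices of its minimal good embedded resolution graph
tends to infinity with $s_i$. Choose the $s_i$ so that these numbers
are distinct. By Lemma \ref{le:graph} the pairs $(M,K_i)$ are pairwise
non-homeomorphic.

Suppose that $K_1\amalg\dots\amalg K_n$ is realized by germs
$f_1,\dots,f_n$ on some $X'$. Each $f_i$ cuts out one reduced component
of the curve $f_1\cdots f_n=0$. By Lemma \ref{le:graph} and the
paragraph following it, $X'$ has a resolution with the same graph as
$Y$ on which these components sit at $v$, at distinct points, each with
intersection number $k$. The exceptional part of $\dv f_i$ is determined
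by these intersection numbers, so it is independent of $i$. Proposition
\ref{key} gives $n\le k^{b_1(M)}$, a contradiction.\qed

\subsection{Proof of Theorem \ref{sensitive}}\label{ss:sensitive}
The rational and minimally elliptic cases are the results of Artin and
Reid quoted in Section 1. For any other $M$ we must find a potentially
principal knot and a structure for which it is not principal analytic.
Choose a critical cycle $D$ on $\widehat\Gamma$.

\smallskip\noindent{\bf Case 1: $|D|=E$.}
By Lemma \ref{le:full}, $E$ is one curve of genus at least $2$. Let
$d=-E^2$ and let $K$ be the link of an irreducible curve with
$C\cdot E=d$, so that $Z_C=E$. Since $\Pic^{-d}(E)$ has dimension at
least $2$, it contains a bundle $N$ which is not of the form
$\cO_E(-dp)$. Contract the zero section of $N$. A function realizing
$K$ on this germ would have divisor $E+C'$, with $C'$ meeting $E$ at a
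single point $p$. This would give $N\cong\cO_E(-dp)$.

\smallskip\noindent{\bf Case 2: $|D|\ne E$.}
Choose an edge $uw$ with $E_u\subset|D|$ and $E_w\not\subset|D|$, and
let $m$ be the coefficient of $E_u$ in $D$. Let $K$ be a potentially
principal knot, the link of a curve $C$ sitting at $w$. Put $Z=Z_C$ and
let $k>0$ be the coefficient of $E_w$ in $Z$. Let $\Omega$ be the
$G$-orbit of the oriented edge $(u,w)$. No edge occurs in $\Omega$ with
both orientations.

We build surfaces with graph $\widehat\Gamma$ by holomorphic plumbing.
For each vertex fix a curve and a line bundle of the prescribed genus
and degree. For each edge at that vertex fix a coordinate disc in the
curve and a trivialization over it, the discs being disjoint. At edges
outside $\Omega$, glue neighbourhoods of the zero sections by
interchanging base and fibre coordinates. At $e=(gu,gw)\in\Omega$ use
instead the gluing
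$$x'=x,\qquad y'=y-t_ex^{m-1},$$
with $t_e\in\CC$ small. Here $y,x$ are the base and fibre coordinates at
$gu$, and $x',y'$ are the base and fibre coordinates at $gw$. Thus
$E_{gw}$ appears in the chart $(x,y)$ as $T_{t_e}$, where
$T_s=\{y=sx^{m-1}\}$. By \cite{Grauert} the resulting surface $Y_t$,
$t=(t_e)$, contracts to an analytic structure $X_t$.

If $K$ is principal analytic for $X_t$, Lemma \ref{le:graph} gives some
$g\in G$ for which the following holds:
$$Y_t\text{ has a function with divisor }gZ+C',
\text{ where $C'$ sits at }gw.\eqno(\ast_g)$$
Fix $g$, put $e=(gu,gw)$, and fix all parameters other than $t_e$. The
germ of $Y_t$ along $|gD|$ is independent of $t_e$, since it involves
only the gluings at edges with both ends in $|gD|$. On this germ a
function as in $(\ast_g)$ has divisor $Z'+kT_{t_e}$, with $Z'$
independent of $t_e$.

Reduce $gD$ along $T_0$. Every $T_s$ passes with multiplicity one
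through each of the $m-1$ centres, so the exceptional part of its total
transform is independent of $s$. In the final chart
$(x,y_1)=(x,y/x^{m-1})$ the critical cycle is $\{x=0\}$, and the strict
transform of $T_s$ is $\{y_1=s\}$. By Proposition \ref{key}, $(\ast_g)$
holds for at most $k^{b_1(M)}$ values of $t_e$.

Let $P$ be a finite set of small complex numbers with
$|P|>|G|\,k^{b_1(M)}$. The number of $t\in P^\Omega$ satisfying
$(\ast_g)$ for some $g$ is at most
$$|G|\,k^{b_1(M)}\,|P|^{|\Omega|-1}<|P|^{|\Omega|}.$$
For any remaining $t$, the knot $K$ is not principal analytic for
$X_t$.\qed

\section{The hypotheses are needed}\label{sec:sharp}

\subsection{Minimally elliptic links}\label{ss:reid}
We recall Reid's argument, both because it respects markings and because
we need it in Example \ref{ex:symmetric}.

Let $D$ be critical with $\chi(D)=0$, and let $p\in E_v$ be a smooth
point of $D$. For $\cL\in\Pic^0(D)$, the bundle $\cL(p)$ has Euler
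characteristic $1$, so it has a nonzero section. By (a) and
$2$-connectedness, this section vanishes on no component. Its divisor
has degree one, so it is a smooth point $q\in E_v$ of $D$. Thus
\emph{every element of $\Pic^0(D)$ has the form $\cO_D(q-p)$.}

Suppose also that $Y$ is good, that $p_g(X)=1$, and that either $|D|=E$
or $M$ is a $\QQ$HS. The exponential sequence then gives
$\Pic^0(Y)\cong\Pic^0(D)$. So an irreducible curve $C$ with
null-homologous link is principal if and only if
$\theta(C):=\cO_D(Z_C+C)$ is trivial. Let $C$ sit at $v$ and pass
through $p$, and put $l=C\cdot E_v$. As $\Pic^0(D)$ is divisible, there
is a smooth point $q\in E_v$ of $D$ with
$$\cO_D(Z_C)\otimes\cO_D(lq)\cong\cO_D.\eqno(\ast\ast)$$
If $q$ is a smooth point of $E$, copy $C$ from $p$ to $q$ by local
coordinates adapted to $E_v$. The copy is principal and has the same
graph as $C$.

If $X$ is minimally elliptic, the fundamental cycle of its minimal
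resolution is critical, with $\chi=0$ and full support. Blow up
singular points of this cycle as in Lemma \ref{le:blowup}, until the
resolution is good and $C$ passes through a smooth point of $D$. The
latter is reached because $C\cdot D$ drops whenever the centre lies on
$C$. We still have $|D|=E$, so $q$ is a smooth point of $E$. Hence every
potentially principal knot is principal for every marked structure.

\subsection{Three examples}

\begin{example}[Markings are needed for $\QQ$HS links]\label{ex:symmetric}
Consider this tree of rational curves:
$$
\begin{array}{ccccccccc}
\overset{-2}{F_1}&\text{---}&\overset{-5}{E_1}&\text{---}&
\overset{-1}{E_0}&\text{---}&\overset{-5}{E_2}&\text{---}&
\overset{-2}{F_2}\\
&&&&|&&&&\\
&&&&\underset{-5}{E_3}&&&&
\end{array}
$$
We construct a structure for which all potentially principal knots are
principal analytic. The cycle $D=2E_0+E_1+E_2+E_3$ is critical by
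Example \ref{ex:345}. The rational cycle
$$Q=\tfrac58(E_0+F_1+F_2)+\tfrac14(E_1+E_2)+\tfrac18E_3$$
satisfies $Q\cdot E_i=0$ and $Q\cdot F_i=-1$. So the graph is negative
definite and $Z_K=D+Q$. Since $Z_K$ is not integral, the link is not
minimally elliptic. Since $\lfloor Z_K\rfloor=D$, every structure has
$p_g=1$ by (b). We write $\Pic^0(D)\cong\CC$ additively.

Fix a plumbed neighbourhood of $|D|$ and attach $F_i$ at a point
$p_i\in E_i\setminus E_0$. For a suitable $k>0$ there are cycles
$Z_1,Z_2$ such that $Z_i\cdot E_i=-k$ and $Z_i$ is orthogonal to the
other curves. Let $\lambda,\mu>0$ be the coefficients of $F_1,F_2$ in
$Z_1$. The cycle $Z_1-Z_2$ has coefficient zero at $E_0$ by symmetry,
which gives $\lambda-\mu=k/9$. Let $\theta_i$ be the class of
$\cO_D(Z_i)\otimes\cO_D(kp_i)$. By \ref{ss:reid} we can move $p_1,p_2$
so that their classes change by arbitrary $t_1,t_2\in\CC$. Then
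$(\theta_1,\theta_2)$ changes by
$$\big((k+\lambda)t_1+\mu t_2,\ \mu t_1+(k+\lambda)t_2\big).$$
This linear map is invertible, so we can arrange that $\theta_1=0$ and
$\theta_2\ne0$.

By the symmetry of the graph, each potentially principal knot is
homeomorphic to the link of a curve $C$ of one of three kinds.
\begin{enumerate}
\item $C$ meets $F_1$. As in Corollary \ref{tree}, $aZ_C-a'Z_1$ is a
multiple of $F_1$ for some $a,a'>0$. So $a\theta(C)-a'\theta_1$ is the
class of a divisor of degree zero supported at $p_1$, and it vanishes.
Hence $\theta(C)=0$.
\item $C$ sits at $E_2$. Then $kZ_C=lZ_2$ with $l=C\cdot E_2$. The point
$q$ in $(\ast\ast)$ differs from $p_2$ because $\theta_2\ne0$, so $C$
has a principal copy.
\item $C$ meets $E_0\cup E_3$. Blow up as in \ref{ss:reid} until $C$
passes through a smooth point of $D$. This point lies on $E_3$ or on a
new curve. Neither meets $F_1\cup F_2$, so again $C$ has a principal
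copy.
\end{enumerate}
Thus part (2) of Theorem \ref{main} does not extend to all $\QQ$HS
links.
\end{example}

For the last two examples, let $Y$ be the germ along the zero section of
a line bundle $N$ of degree $-d$ on a curve $E$ of genus $g\ge1$, with
$d>2g-2$. Since $H^1(E,N^{-j})=0$ for $j\ge1$, restriction gives
$\Pic^0(Y)\cong\Pic^0(E)$. An irreducible curve $C$ with null-homologous
link has $C\cdot E=jd$ and $Z_C=jE$ for some $j$. It is therefore
principal whenever it meets $E$ at a point $p$ with $N\cong\cO_E(-dp)$.

\begin{example}[The $\QQ$HS hypothesis is needed]
Take $g\ge2$ and $N=\cO_E(-dp)$. The link is neither rational nor
minimally elliptic, and there is only one marking. Every algebraic knot
is the link of a curve through $p$, so every potentially principal knot
is principal for this structure. Thus part (1) of Theorem \ref{main}
does not extend to all links.
\end{example}

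\begin{example}[The number of colours]
Take $g=1$ and $d\ge2$. Then $H_1(M;\ZZ)=\ZZ^2\oplus\ZZ/d$, and Theorem
\ref{coloured} with $k=d$ gives $n=d^2+1$. There are $d^2$ points $p$
with $N\cong\cO_E(-dp)$. An algebraic link with at most $d^2$ components
is the link of a curve meeting $E$ only at such points. If its
components are null-homologous, they are then all principal. So
$n=d^2+1$ is the least possible value, and no bound independent of $M$
exists in Theorem \ref{coloured}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, On isolated rational singularities of
surfaces, Amer. J. Math. 88 (1966), 129--136.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid,
Embeddings of curves and surfaces, Nagoya Math. J. 154 (1999),
185--220.

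\bibitem{Grauert} H. Grauert, \"Uber Modifikationen und exzeptionelle
analytische Mengen, Math. Ann. 146 (1962), 331--368.

\bibitem{Laufer} H. B. Laufer, On minimally elliptic singularities,
Amer. J. Math. 99 (1977), 1257--1295.

\bibitem{NN1} J. Nagy and A. N\'emethi, The Abel map for surface
singularities I. Generalities and examples, arXiv:1809.03737.

\bibitem{NN2} J. Nagy and A. N\'emethi, The Abel map for surface
singularities II. Generic analytic structure, arXiv:1809.03744.

\bibitem{NN3} J. Nagy and A. N\'emethi, The Abel map for surface
singularities III. Elliptic germs, arXiv:1902.07493.

\bibitem{NNP} A. N\'emethi, W. D. Neumann and A. Pichon, Principal
analytic link theory in homology sphere links, arXiv:0909.1348.

\bibitem{Neumann} W. D. Neumann, A calculus for plumbing applied to the
topology of complex surface singularities and degenerating complex
curves, Trans. Amer. Math. Soc. 268 (1981), 299--344.

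\bibitem{NP} W. D. Neumann and A. Pichon, Complex analytic realization
of links, arXiv:math/0610348.

\bibitem{Reid} M. Reid, Chapters on algebraic surfaces, in
\emph{Complex algebraic geometry}, IAS/Park City Math. Ser. 3, Amer.
Math. Soc., 1997, 3--159.

\bibitem{Sakai} F. Sakai, Weil divisors on normal surfaces, Duke Math.
J. 51 (1984), 877--887.

\end{thebibliography}

\end{document}
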